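\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}

\title[Fourier decay of GMC from Hausdorff--Young]
{Fourier decay of Gaussian multiplicative chaos\\ from the Hausdorff--Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Orsoni and Verreault that the
subcritical Gaussian multiplicative chaos of any smooth log-correlated field
on $\T^d$ has Fourier dimension equal to its correlation dimension. The field
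is revealed one dyadic block of Fourier modes at a time, and the effect of each
block is bounded by a Gaussian rotation and the Hausdorff--Young inequality.
The decay estimate needs no finite-range decomposition, no partition of space
and no moment bound for the chaos. It also holds in expectation at the
endpoint exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider a real centered Gaussian field $X$ on $\T^d=(\R/2\pi\Z)^d$ with
covariance kernel $K$. As in \cite{OV}, we say that $X$ is \emph{smooth
log-correlated} if $K$ is smooth off the diagonal and $K(x,y)+\log|x-y|$
extends smoothly across it. For $0<\gamma<\sqrt{2d}$, the theory initiated by
Kahane \cite{Kahane} turns the formal expression
$$
 M_\gamma(dx)=e^{\gamma X(x)-\frac{\gamma^2}{2}\E[X(x)^2]}\,dx
$$
into a singular random measure, the Gaussian multiplicative chaos (GMC) of $X$.

The Fourier dimension $\dim_F(M_\gamma)$ is the supremum of the exponents $s$
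for which $|\widehat M_\gamma(\xi)|^2=O(|\xi|^{-s})$. Such decay limits how
much mass small balls can carry. The Fourier dimension is therefore at most
the correlation dimension, which by \cite{Bertacco} is almost surely
$$
 D_{\gamma,d}=
 \begin{cases}
 d-\gamma^2,&0<\gamma^2\leq d/2,\\
 (\sqrt{2d}-\gamma)^2,&d/2<\gamma^2<2d.
 \end{cases}
$$
Garban and Vargas \cite{GV} conjectured that this bound is attained for the
canonical field on the circle. The correlation dimension describes the
Fourier coefficients only in mean square over large annuli, so the problem is
to control all of them individually.

\subsection{Main results}
Our purpose is to give a simpler proof of the following theorem of Orsoni and
Verreault \cite[Theorem~1.1]{OV}, which contains the conjecture.

\begin{thm}[Torus]\label{thm:torus}
Let $X$ be a smooth log-correlated Gaussian field on $\T^d$, $d\geq1$. For
each $0<\gamma<\sqrt{2d}$, its chaos satisfies
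$$
 \dim_F(M_\gamma)=D_{\gamma,d}\qquad\text{almost surely.}
$$
\end{thm}

We obtain the lower bound from an estimate with no loss in the exponent.

\begin{thm}[Endpoint estimate]\label{thm:endpoint}
Under the same hypotheses, there is a constant $C$ such that, for every
$R\geq1$ and every finite nonempty set
$\Lambda\subset\{\xi\in\Z^d:|\xi|_\infty\geq R\}$,
$$
 \E\Big[\max_{\xi\in\Lambda}|\widehat M_\gamma(\xi)|\Big]
 \leq C\sqrt{\log(2|\Lambda|)}\;R^{-D_{\gamma,d}/2}.
$$
\end{thm}

In particular, for every $\varepsilon>0$, almost surely,
\begin{equation}\label{eq:as}
 |\widehat M_\gamma(\xi)|
 =O\big(|\xi|^{-D_{\gamma,d}/2}(\log|\xi|)^{3/2+\varepsilon}\big)
 \qquad\text{as }|\xi|\to\infty.
\end{equation}
We have not tried to optimize the power of the logarithm.

\subsection{Comparison with previous work and related models}
The one-dimensional conjecture was settled by Lin, Qiu and Tan \cite{LQT1},
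who went on to treat dimension two and part of the parameter range in higher
dimensions \cite{LQT2}. Chen, Lin and Qiu \cite{CLQ} reached every dimension
for a specially constructed field on $\T^d$. These papers use the
vector-valued martingale method of Chen, Han, Qiu and Wang \cite{CHQW}. We
keep two of its features: the summation of martingale increments over dyadic
scales, and the choice of a moment exponent in $(1,2]$.

To our knowledge, the simplest earlier proof is that of Orsoni and Verreault
\cite{OV}. They construct a finite-range field, transfer the problem to it by
smooth multipliers, and split the chaos at a scale adapted to the frequency.
For the coarse part they bound derivatives of all orders of the density and
integrate by parts. For the fine part they partition the torus into cubes,
sort these into conditionally independent families, and combine a type
inequality in weighted $\ell^{2k}$ spaces with the multifractal moment bounds
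for GMC.

Here one estimate, Lemma~\ref{lem:window}, covers coarse and fine scales
together, and the only moment it requires is that of a lognormal variable.
Spatial independence is never used, so ordinary Fourier truncations replace
the finite-range model. Like \cite{OV}, and following Junnila, Saksman and
Webb \cite{JSW}, we adjust the covariance by adding an independent smooth
field. We then remove that field by Jensen's inequality, without a multiplier
argument. Our other tools are classical: the rotation argument of Maurey and
Pisier \cite[Chapter~2]{Pisier}, the Hausdorff--Young inequality and a shift
of contour. For the upper bound we quote \cite{Bertacco}, as \cite{OV} does.
The separate theorems of \cite{OV} on Euclidean domains and hypersurfaces are
not considered here.

Finite-range decompositions also underlie recent work on critical chaos by
Cai, Chen, Fang and Guo \cite{CCFG} and by Wong \cite{Wong}, and on complex
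chaos by Guo \cite{Guo}. Wong's Lemma~5.1 is a critical maximal estimate over
finite sets of frequencies, similar in form to Theorem~\ref{thm:endpoint}.
For the canonical circle field with $1/\sqrt2<\gamma<\sqrt2$, Guo's
Theorem~1.4 gives a better logarithmic factor than \eqref{eq:as}.

\subsection{Proof overview}
After making the field stationary, let $\rho_N$ be the normalized exponential
of its Fourier modes $|m|<N$. The rotation argument bounds the increment
$\rho_N-\rho_{N/2}$ by the product $W\rho_N$, where $W$ is an independent
copy of the modes $N/2\leq|m|<N$. Given $\rho_N$, the Fourier coefficient of
this product at $\xi$ is Gaussian, with variance at most a constant times
$$
 N^{-d}\sum_{|k-\xi|<N}|\widehat\rho_N(k)|^2.
$$
By Parseval's identity, the mean of this quantity is $O(N^{\gamma^2-d})$,
which is the right order when $\gamma^2\leq d/2$. For larger $\gamma$, the
Hausdorff--Young inequality takes the place of Parseval's identity. Since
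$\rho_N$ is entire, we may apply it after an imaginary translation of length
$1/N$, gaining a factor exponentially small in $|\xi|/N$. The sum over dyadic
$N$ is then dominated by the terms with $N$ comparable to $|\xi|$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} states the facts we quote, reduces the problem to a
stationary field and proves two Gaussian inequalities. Both theorems are
proved in Section~\ref{sec:torus}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The field $X$ and the parameter $0<\gamma<\sqrt{2d}$ are fixed, and
$D=D_{\gamma,d}$, so that $0<D<d$. Unless stated otherwise, the constants in
$\lesssim$ and $O(\cdot)$ depend only on $d$, $\gamma$ and $K$. We write
$|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the maximum norm.
Lebesgue measure $dx$ on $\T^d$ is normalized to have mass one, which only
multiplies the chaos by a constant. For a finite measure or integrable
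function $\mu$ on $\T^d$ and a finite nonempty set $\Lambda\subset\Z^d$, put
$$
 \widehat\mu(\xi)=\int_{\T^d}e^{-i\xi\cdot x}\,\mu(dx),
 \qquad
 \|\mu\|_\Lambda=\max_{\xi\in\Lambda}|\widehat\mu(\xi)|.
$$
We use a single pair of conjugate exponents,
$$
 q=\min\{2,\sqrt{2d}/\gamma\}\in(1,2],\qquad p=\frac q{q-1}\geq2.
$$
Substituting the two possible values of $q$ shows that
\begin{equation}\label{eq:exponent}
 \frac dp-\frac{\gamma^2}{2}(q-1)=\frac D2.
\end{equation}
The Hausdorff--Young inequality \cite[Section~8.3]{Folland} states that
$\|\widehat f\|_{\ell^p(\Z^d)}\leq\|f\|_{L^q(\T^d)}$.

\subsection{Gaussian multiplicative chaos}
For a continuous centered Gaussian field $Z$, write
$$
 \cE(Z)(x)=e^{\gamma Z(x)-\frac{\gamma^2}{2}\E[Z(x)^2]}.
$$
If $Z'$ is another such field, independent of $Z$, then averaging
$\cE(Z+Z')$ over $Z'$ gives $\cE(Z)$.

We quote two facts about GMC. The first is its construction. If
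$X^\varepsilon$ is the convolution of $X$ with a standard mollifier at scale
$\varepsilon$, then for every $f\in C(\T^d)$,
\begin{equation}\label{eq:gmc}
 \int f\,\cE(X^\varepsilon)\,dx\longrightarrow\int f\,dM_\gamma
 \qquad\text{in }L^1(\PP)\text{ as }\varepsilon\to0.
\end{equation}
This is \cite[Theorem~1.1]{Berestycki}, carried over to the torus by a
partition of unity. The second is the value of the correlation dimension,
which is needed only for the upper bound.

\begin{prop}[{Bertacco \cite[Theorem~3.1 and (3.2)]{Bertacco}}]
\label{prop:correlation}
Let $\mu$ be the chaos with parameter $\gamma$ of a centered Gaussian field
on a bounded domain $U\subset\R^d$ with covariance $-\log|x-y|+g(x,y)$, where
$g\in C(\overline U\times\overline U)$. Let $S(r)$ be the supremum of
$\sum_i\mu(B_i)^2$ over families of disjoint closed balls $B_i$ of radius $r$
centered in $U$. Then, almost surely,
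$$
 \limsup_{r\to0}\frac{\log S(r)}{\log(1/r)}=-D.
$$
\end{prop}

\subsection{Stationary model}
Let $a_d=\Gamma(d/2)/(2\pi^{d/2})$ be the reciprocal of the area of the unit
sphere. It is classical that the kernel
$$
 K_0(z)=a_d\sum_{m\neq0}|m|^{-d}e^{im\cdot z}
$$
is smooth on $\T^d\setminus\{0\}$ and that $K_0(z)+\log|z|$ is smooth near
$0$.\footnote{Insert
$|m|^{-d}=\Gamma(d/2)^{-1}\int_0^\infty t^{d/2-1}e^{-t|m|^2}\,dt$ and use
Poisson summation for $t\leq1$. Up to a smooth function, $K_0(z)$ equals
$\frac12\sum_{\ell\in\Z^d}\int_0^1e^{-|z-2\pi\ell|^2/(4t)}\,dt/t$. The term
$\ell=0$ is $\frac12\int_{|z|^2/4}^\infty e^{-u}\,du/u$, which is $-\log|z|$
plus an entire function of $|z|^2$.}

\begin{lem}[Stationary completion]\label{lem:completion}
There is a smooth centered Gaussian field $G$, independent of $X$, such that
$Y=X+G$ is smooth log-correlated with covariance
$\sum_m c_me^{im\cdot(x-y)}$, where
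\begin{equation}\label{eq:spectrum}
 0\leq c_m\lesssim(1+|m|)^{-d},
 \qquad
 v_N:=\sum_{|m|<N}c_m=\log N+O(1)\quad(N\geq1).
\end{equation}
\end{lem}

\begin{proof}
The function $g(x,y)=K(x,y)-K_0(x-y)$ is smooth, real and symmetric. In its
expansion $\sum_{m,n}g_{m,n}e^{im\cdot x-in\cdot y}$, the coefficients
therefore decrease rapidly and satisfy $|g_{m,n}|=|g_{n,m}|=|g_{-m,-n}|$.
Hence $b_m=\sum_n|g_{m,n}|$ is even and rapidly decreasing. For real
$f\in L^2(\T^d)$,
$$
 \iint f(x)g(x,y)f(y)\,dx\,dy
 \leq\sum_{m,n}|g_{m,n}|\frac{|\widehat f(m)|^2+|\widehat f(n)|^2}{2}
 =\sum_m b_m|\widehat f(m)|^2.
$$
Thus $\sum_m b_me^{im\cdot(x-y)}-g(x,y)$ is a smooth covariance kernel, and we
let $G$ have this covariance. Then $c_0=b_0$ and $c_m=a_d|m|^{-d}+b_m$ for
$m\neq0$. Comparing the sum with an integral gives \eqref{eq:spectrum}.
\end{proof}

The Fourier coefficients of $Y$ satisfy
$\widehat Y(-m)=\overline{\widehat Y(m)}$ and
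$\E[\widehat Y(m)\overline{\widehat Y(n)}]=c_m\mathbf 1_{\{m=n\}}$. In
particular, disjoint symmetric sets of modes are independent. Define
$$
 Y_N(x)=\sum_{|m|<N}\widehat Y(m)e^{im\cdot x},
 \qquad
 \rho_N=\cE(Y_N)=e^{\gamma Y_N-\frac{\gamma^2}{2}v_N}.
$$

\begin{lem}[Transfer]\label{lem:transfer}
For every finite nonempty $\Lambda\subset\Z^d$,
$$
 \E\|M_\gamma\|_\Lambda\leq\lim_{N\to\infty}\E\|\rho_N\|_\Lambda.
$$
\end{lem}

\begin{proof}
Let $\nu$ be the chaos of $Y$. By independence,
$\E[\cE(Y^\varepsilon)\mid X]=\cE(X^\varepsilon)$ and
$\E[\cE(Y^\varepsilon)\mid Y_N]=\cE(Y_N^\varepsilon)$. Letting
$\varepsilon\to0$ and using \eqref{eq:gmc}, we find
$$
 \E[\widehat\nu(\xi)\mid X]=\widehat M_\gamma(\xi),
 \qquad
 \E[\widehat\nu(\xi)\mid Y_N]=\widehat\rho_N(\xi).
$$
The first identity and Jensen's inequality give
$\E\|M_\gamma\|_\Lambda\leq\E\|\nu\|_\Lambda$. Since $\nu$ is determined by
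$Y$, the second identity and martingale convergence give
$\widehat\rho_N(\xi)\to\widehat\nu(\xi)$ in $L^1(\PP)$.
\end{proof}

\subsection{Gaussian tools}
Suppose that the complex random variables $(\zeta_\xi)_{\xi\in\Lambda}$ have
centered Gaussian real and imaginary parts and that
$\E|\zeta_\xi|^2\leq\sigma^2$. Whatever their dependence,
\begin{equation}\label{eq:max}
 \E\Big[\max_{\xi\in\Lambda}|\zeta_\xi|\Big]
 \leq2\sigma\sqrt{2\log(2|\Lambda|)}.
\end{equation}
Indeed, for real variables Jensen's inequality gives
$e^{t\E\max|\zeta_\xi|}\leq2|\Lambda|e^{t^2\sigma^2/2}$. Optimize over $t>0$
and apply the result to the real and imaginary parts.

The next lemma is the Maurey--Pisier inequality \cite[Chapter~2]{Pisier} for
the functional $\cE$. We include their argument.

\begin{lem}[Gaussian rotation]\label{lem:rotation}
Let $Z,V,W$ be independent real centered Gaussian trigonometric polynomials,
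where $V$ and $W$ have the same law. Then
$$
 \E\|\cE(Z+V)-\cE(Z)\|_\Lambda
 \leq\frac{\pi\gamma}{2}\,\E\|W\cE(Z+V)\|_\Lambda.
$$
\end{lem}

\begin{proof}
Put $V_\theta=V\sin\theta+W\cos\theta$ and
$W_\theta=\partial_\theta V_\theta=V\cos\theta-W\sin\theta$. For each
$\theta$, the triple $(Z,V_\theta,W_\theta)$ has the law of $(Z,V,W)$. In
particular the variance of $Z+V_\theta$ does not depend on $\theta$, so
$$
 \cE(Z+V)-\cE(Z+W)=\gamma\int_0^{\pi/2}W_\theta\,\cE(Z+V_\theta)\,d\theta.
$$
Averaging the left side over $W$ gives $\cE(Z+V)-\cE(Z)$. The claim follows
from Jensen's inequality and the triangle inequality for $\|\cdot\|_\Lambda$.
\end{proof}

\section{The torus}\label{sec:torus}

\subsection{An estimate on frequency windows}
For $N,R\geq1$, set
$$
 \sigma_{N,R}=\sup_{\xi\in\Z^d,\ |\xi|_\infty\geq R}
 \Big(N^{-d}\sum_{|k-\xi|<N}|\widehat\rho_N(k)|^2\Big)^{1/2}.
$$

\begin{lem}\label{lem:window}
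For all $N,R\geq1$, we have $\E[\sigma_{N,R}]\lesssim e^{-R/N}N^{-D/2}$.
\end{lem}

\begin{proof}
Since $Y_N$ is a trigonometric polynomial, $\rho_N$ extends to a periodic
entire function. For $y\in\R^d$, put $f_y(x)=\rho_N(x-iy)$. Shifting the
contour of integration gives
$$
 \widehat f_y(k)=e^{k\cdot y}\,\widehat\rho_N(k).
$$
Let $\mathcal Y$ consist of the $2d$ vectors $\pm e_j/N$, where $(e_j)$ is
the standard basis. If $|\xi|_\infty\geq R$, some $y\in\mathcal Y$ satisfies
$\xi\cdot y\geq R/N$, and then $k\cdot y\geq R/N-1$ for each of the $O(N^d)$
points $k$ with $|k-\xi|<N$. By H\"older's inequality,
$$
 \Big(N^{-d}\sum_{|k-\xi|<N}|\widehat\rho_N(k)|^2\Big)^{1/2}
 \lesssim\Big(N^{-d}\sum_{|k-\xi|<N}|\widehat\rho_N(k)|^p\Big)^{1/p}
 \leq e^{1-R/N}N^{-d/p}\|\widehat f_y\|_{\ell^p}.
$$
The Hausdorff--Young inequality now yields
\begin{equation}\label{eq:HY}
 \sigma_{N,R}\lesssim e^{-R/N}N^{-d/p}\sum_{y\in\mathcal Y}\|f_y\|_{L^q}.
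\end{equation}

It remains to compute a lognormal moment. For $y\in\mathcal Y$, the variable
$$
 \Re Y_N(x-iy)=\sum_{|m|<N}\cosh(m\cdot y)\,\widehat Y(m)e^{im\cdot x}
$$
is centered Gaussian. As $|m\cdot y|\leq|m|/N\leq1$, \eqref{eq:spectrum}
shows that its variance is
$$
 \sum_{|m|<N}c_m\cosh^2(m\cdot y)
 =v_N+O\Big(N^{-2}\sum_{|m|<N}c_m|m|^2\Big)=v_N+O(1).
$$
Hence, uniformly in $x$,
$$
 \E|f_y(x)|^q=e^{\frac{\gamma^2}{2}(q^2-q)v_N+O(1)}
 \lesssim N^{\frac{\gamma^2}{2}q(q-1)}.
$$
By Jensen's inequality and Fubini's theorem,
$\E\|f_y\|_{L^q}\lesssim N^{\frac{\gamma^2}{2}(q-1)}$. Insert this in
\eqref{eq:HY} and use \eqref{eq:exponent}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:endpoint}}
Fix $N\in\{2,4,8,\ldots\}$ and let $W$ be a copy of $Y_N-Y_{N/2}$ independent
of $Y$. Conditionally on $Y$, the coefficient
$$
 \widehat{W\rho_N}(\xi)
 =\sum_{N/2\leq|m|<N}\widehat W(m)\,\widehat\rho_N(\xi-m)
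$$
is centered Gaussian. For $\xi\in\Lambda$, its conditional second moment is
$$
 \sum_{N/2\leq|m|<N}c_m|\widehat\rho_N(\xi-m)|^2\lesssim\sigma_{N,R}^2,
$$
because $c_m\lesssim N^{-d}$ in this range. Apply Lemma~\ref{lem:rotation}
with $Z=Y_{N/2}$ and $V=Y_N-Y_{N/2}$, then \eqref{eq:max} conditionally on
$Y$, and then Lemma~\ref{lem:window}. This gives
$$
 \E\|\rho_N-\rho_{N/2}\|_\Lambda
 \lesssim\E\|W\rho_N\|_\Lambda
 \lesssim\sqrt{\log(2|\Lambda|)}\;e^{-R/N}N^{-D/2}.
$$
The function $\rho_1$ is constant and $0\notin\Lambda$, so
$\|\rho_1\|_\Lambda=0$. Summing over $N$ and using Lemma~\ref{lem:transfer},
$$
 \E\|M_\gamma\|_\Lambda
 \lesssim\sqrt{\log(2|\Lambda|)}\;R^{-D/2}
 \sum_{N\in\{2,4,8,\ldots\}}(R/N)^{D/2}e^{-R/N}.
$$
Since $t^{D/2}e^{-t}\lesssim\min\{t^{D/2},t^{-1}\}$, the last sum is bounded
uniformly in $R$ by two geometric series. \qed

\subsection{Proof of Theorem~\ref{thm:torus}}
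\emph{The lower bound.}
Apply Theorem~\ref{thm:endpoint} to the annuli
$\Lambda_n=\{\xi\in\Z^d:2^n\leq|\xi|_\infty<2^{n+1}\}$, for which
$\log(2|\Lambda_n|)\lesssim n$. For every $\varepsilon>0$,
$$
 \E\Big[\sum_{n\geq1}n^{-3/2-\varepsilon}\,2^{nD/2}
 \|M_\gamma\|_{\Lambda_n}\Big]
 \lesssim\sum_{n\geq1}n^{-1-\varepsilon}<\infty.
$$
The terms of the random series are therefore almost surely bounded. This is
\eqref{eq:as}, and it implies $\dim_F(M_\gamma)\geq D$.

\smallskip
\noindent\emph{The upper bound.}
We recall the standard comparison with correlation dimension. Identify a
small ball $U\subset\T^d$ with a Euclidean ball, and fix a realization for
which the conclusion of Proposition~\ref{prop:correlation} holds for the
restriction of $M_\gamma$ to $U$. Suppose that $\dim_F(M_\gamma)>D$. Then
$|\widehat M_\gamma(m)|^2\lesssim(1+|m|)^{-s}$ for some $s\in(D,d)$, where
constants may now depend on $s$ and on the realization.

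Choose $0\leq\phi\in C_c^\infty(\R^d)$ equal to one on $\{|z|\leq2\}$. For
small $r$, we may view $\phi(\cdot/r)$ as a function on $\T^d$, and its
Fourier coefficients are $O(r^d(1+r|m|)^{-d})$. Therefore
$$
 S(r)\leq\iint\phi\Big(\frac{x-y}{r}\Big)M_\gamma(dx)M_\gamma(dy)
 \lesssim r^d\sum_{m\in\Z^d}(1+r|m|)^{-d}(1+|m|)^{-s}
 \lesssim r^s,
$$
as one sees by splitting the sum at $|m|=1/r$. Since $s>D$, this contradicts
Proposition~\ref{prop:correlation}. \qed

\end{document}
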